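\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,geometry,hyperref}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\alph{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{point}[thm]{}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
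\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\val}{val}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\geo}{\mathrm{geo}}
\newcommand{\dal}{\langle\!\langle}
\newcommand{\dar}{\rangle\!\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bfseries Step~#1.}\ }
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Effective Crystalline Chebotar\"ev Density Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
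We prove a Chebotar\"ev density theorem with an explicit error term for every convergent and every overconvergent $F$-isocrystal on a geometrically unibranch variety over a finite field. The error is governed by the speed of convergence of the Frobenius matrix. We show that (a) it saves an explicit power for overconvergent $F$-isocrystals, (b) it has the correct order of magnitude when the Frobenius matrix converges slowly, and (c) on an affine variety with arbitrary singularities the theorem holds if and only if the classical Chebotar\"ev theorem holds. Part (a) yields a Lang--Trotter bound with saving $1/(g^2+3)$ for generically ordinary abelian schemes of relative dimension $g$. The proof combines a parabolicity theorem on singular varieties with a ramification bound for the $p$-adic tower attached to the slope filtration.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

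\section{Introduction}

Over a finite field, the classical Chebotar\"ev Density Theorem says more than that the Frobenius classes are dense. It counts the points of each degree with a given Frobenius class, it has an error term, and it is valid on every normal variety. In this article we prove a theorem with these three features for $F$-isocrystals.

Let $\BF_q$ be a finite field of characteristic $p$ and let $K=W(\BF_q)[\frac1p]$. By a \emph{variety} we mean a separated, geometrically integral $\BF_q$-scheme $U$ of finite type and of dimension $d\ge1$. We write $|U|$ for its set of closed points and $U(n)$ for those of degree $n$. Let $\CF\neq0$ be a convergent or an overconvergent $F$-isocrystal on $U$, relative to the $q$-Frobenius and with coefficients in $\ol K$. Its \emph{monodromy group} $G=\Gr(\CF/U)$ is the Tannakian group of the category $\dal\CF\dar$ that it generates among the convergent, respectively overconvergent, $F$-isocrystals. Each $x\in|U|$ defines a conjugacy class $\Frob_x(\CF)\subset G$; see \cite[\S\,2.1]{HP}. For smooth $U$, Hartl and P\'al proposed the following

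\begin{con}[{\cite[Conjectures~1.1 and 1.2]{HP}}]\label{Conj}
Let $S\subset|U|$ and let $Z_S\subset G$ be the Zariski-closure of $\bigcup_{x\in S}\Frob_x(\CF)$.
\begin{enumerate}
\item\label{ConjA} If $S$ has upper Dirichlet density one, then $Z_S=G$.
\item\label{ConjB} If $S$ has positive upper Dirichlet density, then $Z_S$ contains a connected component of $G$.
\end{enumerate}
\end{con}

Thus the points whose Frobenius lies in a nowhere dense closed subset should have density zero. We bound the number of these points in each degree. The bound involves three invariants of $\CF$, and the first one measures how far $\CF$ is from being overconvergent.

\begin{defn}\label{DefGrowth}
A \emph{growth function} is a non-decreasing $D\colon\BZ_{\ge0}\to\BR$ with $D(m)\ge m$. Let $L/K$ be finite. A series $\sum a_\alpha t^\alpha$ in the Tate algebra $L\langle t\rangle=L\langle t_1,\dots,t_d\rangle$ \emph{has growth $D$} if there is a positive integer $c$ such that for all $m\ge0$
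\[
|a_\alpha|\le|p|^m\qquad\text{whenever}\qquad \deg t^\alpha>c\,D(m+c).
\]
We say that $\CF$ \emph{has growth $D$} if there are a dense open $V_0\subset U$ and a finite \'etale map $\psi\colon V_0\to\BA^d$ such that the Frobenius of $\psi_*(\CF|_{V_0})$, relative to the lift $t_i\mapsto t_i^q$, has in some basis a matrix with entries of growth $D$.
\end{defn}

Every $\CF$ has growth $D$ for some $D$, and an overconvergent one has growth $D(m)=m$; see Lemma~\ref{LemmaGrowth}.

For the other two invariants, normalize slopes so that an eigenvalue of $\Frob_x(\CF)$ of absolute value $|q|^{\lambda\deg x}$ has slope $\lambda$. Let $\kappa\ge1$ be the least number such that any two distinct generic slopes of $\CF$ differ by at least $1/\kappa$. On a small open $V\subset U$ the graded pieces of the slope filtration are constant twists of unit-root $F$-isocrystals. Together they define a $p$-adic representation $\rho$ of the \'etale fundamental group $\pi_1(V)$, which we call the \emph{slope representation}. Let $N$ be the dimension over $\BQ_p$ of the image of the geometric fundamental group under $\rho$. We put
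\begin{equation}\label{EqEps}
B(m):=\sum_{j=1}^m p^{\kappa(m-j)}D(j),\qquad
\epsilon(n):=\inf_{m\ge1}\Bigl(p^{-m}+p^{m(N-1)/2}\,B(m)\,q^{-n/2}\Bigr).
\end{equation}
Note that $\epsilon(n)\to0$ for $n\to\infty$. The group $G/G^\circ$ will turn out to be a quotient of $\pi_1(V)$, and we let $\Gamma_n\subset G/G^\circ$ be the image of the elements of degree $n$. Our main result is

\begin{thm}\label{ThmMain}
Let $U$ be a geometrically unibranch variety, for example a normal one. Let $\CF$ be a convergent or overconvergent $F$-isocrystal of growth $D$ on $U$.
\begin{enumerate}
\item\label{MainA} If $Z\subset G$ is closed, stable under conjugation and nowhere dense, then
\[
\#\{x\in U(n)\colon\Frob_x(\CF)\subset Z\}\;=\;O\bigl(\epsilon(n)\cdot\#U(n)\bigr).
\]
\item\label{MainB} Let $C\subset G$ be constructible and stable under conjugation. Let $\mu_n(C)$ be the proportion of the components in $\Gamma_n$ in which $C$ is dense. Then
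\[
\#\{x\in U(n)\colon\Frob_x(\CF)\subset C\}\;=\;\bigl(\mu_n(C)+O(\epsilon(n))\bigr)\cdot\#U(n).
\]
\item\label{MainC} Conjecture~\ref{Conj} holds for $\CF$. In its part \ref{ConjB} it suffices that $\#(S\cap U(n))$ is not $O(\epsilon(n)\cdot\#U(n))$.
\end{enumerate}
\end{thm}

No semi-simplicity is assumed. For overconvergent $F$-isocrystals we obtain a power saving.

\begin{thm}\label{ThmOverconv}
If $\CF$ is overconvergent, or has an overconvergent extension, then Theorem~\ref{ThmMain} holds with $\epsilon(n)$ replaced by
\[
q^{-\delta n},\qquad\text{where}\quad\delta=\frac1{N+1+2\kappa}\,.
\]
In particular, $Z_S$ contains a connected component of $G$ as soon as $\sum_{x\in S}q^{-s\deg x}$ diverges for some $s>d-\delta$.
\end{thm}

The exponent involves the group of the slope-graded object, which is often much smaller than $G$. This is the source of the exponent in the next statement.

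\begin{cor}\label{CorLT}
Let $X\to U$ be a generically ordinary abelian scheme of relative dimension $g\ge1$ over a variety, and let $a\ne0$ be an integer. The Frobenius trace of $X_x$ equals $a$ for at most $O\bigl(q^{-n/(g^2+3)}\cdot\#U(n)\bigr)$ points $x\in U(n)$.
\end{cor}

We next show that the dependence on $D$ in Theorem~\ref{ThmMain} is genuine.

\begin{thm}\label{ThmSharp}
Let $U=\BA^1_{\BF_p}$.
\begin{enumerate}
\item\label{SharpA} Suppose that $D(m+1)\ge D(m)^{1+\eta}$ for some $\eta>0$ and all large $m$. Then there are $\CF$ of growth $D$ and $Z$ for which $O$ cannot be replaced by $o$ in Theorem~\ref{ThmMain}\ref{MainA}.
\item\label{SharpB} The count in Theorem~\ref{ThmMain}\ref{MainA} admits a power saving for all $\CF$ of growth $D$ and all $Z$ if and only if $\log D(m)=O(m)$. For $D(m)=p^{\lambda m}$ with $\lambda\ge4$ and $N=\kappa=1$, the theorem gives the exponent $\frac1{2(1+\lambda)}$, and no exponent larger than $\frac1{1+\lambda}$ is valid in general.
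\item\label{SharpC} No single sequence tending to zero can replace $\epsilon(n)$ for all convergent $\CF$.
\end{enumerate}
\end{thm}

We do not close the factor $2$ in \ref{SharpB}, and we do not claim that $\delta$ in Theorem~\ref{ThmOverconv} is optimal.

Some hypothesis on the singularities is necessary, since the classical theorem already fails on a nodal cubic. For affine varieties we show that this is the only obstruction.

\begin{thm}\label{ThmAffine}
For an affine variety $U$ with normalization $\wt U$ the following are equivalent:
\begin{enumerate}
\item\label{AffA} the map $\pi_1(\wt U)\to\pi_1(U)$ is surjective;
\item\label{AffB} the Frobenius classes of every $S\subset|U|$ of Dirichlet density one are dense in $\pi_1(U)$;
\item\label{AffC} Conjecture~\ref{Conj}\ref{ConjA} holds for all convergent $F$-isocrystals on $U$;
\item\label{AffD} the conclusions of Theorem~\ref{ThmMain} hold for all convergent and overconvergent $F$-isocrystals on $U$.
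\end{enumerate}
\end{thm}

We do not know whether this remains true without affineness. Call $U$ \emph{admissible} if it is geometrically unibranch, or if it is affine and satisfies \ref{AffA}. The link between $\rho$ and $G$ is provided by

\begin{thm}\label{ThmParabolic}
Let $\CF$ be a convergent or overconvergent $F$-isocrystal on an admissible variety $U$. Let $V\subset U$ be a smooth dense open subscheme on which the slopes of $\CF$ are constant. Then the monodromy group of the convergent $F$-isocrystal $\CF|_V$ is the stabilizer of the slope filtration in $\Gr(\CF/U)$.
\end{thm}

For semi-simple $\CF$ the group $G$ is reductive and this stabilizer is parabolic, as predicted by \cite[Conjecture~1.9]{HP}.

\begin{point}{\bfseries The method of proof.}
Let $M\subset G$ be the centralizer of the cocharacter that splits the slope filtration. Theorem~\ref{ThmMain} is assembled from three statements.
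\begin{itemize}
\item By Theorem~\ref{ThmParabolic}, the group $M$ is generated by this cocharacter and the image of $\rho$. It follows that for large $n$ the condition $\Frob_x(\CF)\subset Z$ confines the Frobenius of $x\in U(n)$ to a $p$-adic hypersurface of bounded degree.
\item By a theorem of Oesterl\'e, such a hypersurface has $O(p^{m(N-1)})$ points modulo $p^m$.
\item The ramification of $\rho$ modulo $p^m$ is essentially bounded by $B(m)$, uniformly on all lines in $\BA^d$. The Riemann hypothesis for curves then counts the points $x$ that hit these residue classes.
\end{itemize}
Neither companions nor automorphic forms appear in our arguments.
\end{point}

\begin{point}{\bfseries Relation to earlier work.}
On smooth varieties, Hartl and P\'al \cite{HP} prove Conjecture~\ref{Conj} for sums of isoclinic $F$-isocrystals, for semi-simple overconvergent ones, and for semi-simple convergent ones that satisfy a weak form of parabolicity. Cadoret and Tamagawa \cite{CT} remove the semi-simplicity assumptions; see the account in \cite[1.13]{HP}. These statements contain no error term. The plan of passing to the slope-graded object by parabolicity and then applying Oesterl\'e's theorem is taken from \cite{HP}.

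For smooth $U$ and overconvergent $\CF$, Theorem~\ref{ThmParabolic} is due to D'Addezio \cite{DA}; see also Tsuzuki \cite{Ts}. We use D'Addezio's result in that case, and his reduction by Chevalley's theorem in all cases. Our Lemma~\ref{LemmaLocal} is modeled on de Jong \cite[\S\,8]{dJ98} and uses a trace argument in the style of Tate \cite{Ta}. Langer and Zhang \cite{LZ} show by alterations and descent that overconvergent monodromy groups do not change when a geometrically unibranch variety is shrunk. With \cite{CT} this gives the overconvergent case of Conjecture~\ref{Conj} on such varieties. We use the same two tools for singular varieties.

Optimizing the level in a Lie tower is Serre's method \cite{Se81}, and the square root in Theorem~\ref{ThmTower} is obtained as in Murty and Scherk \cite{MS}. For semi-simple overconvergent $\CF$ one could also apply this method to an $\ell$-adic companion, with an exponent that depends on the full geometric monodromy group. For comparison with Corollary~\ref{CorLT}, Cojocaru and Wang \cite{CW} obtain the saving $1/(2g^2+g+2)$ for generic abelian varieties over $\BQ$ under GRH. For $g=1$ class numbers give more than our corollary; see \cite{Ka09}.

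Growth conditions on Frobenius matrices go back to Dwork and Sperber \cite{DS} and Wan \cite{Wa}. Kramer-Miller \cite{KM} relates logarithmic decay to slope gaps and to ramification, and Proposition~\ref{PropRam} is a bound of this kind. Its proof by Taylor expansion on a small disc is inspired by Abbes and Saito \cite{AS}. Prescribing Frobenius elements by successive approximation, as we do for Theorem~\ref{ThmSharp}, was done over number fields by Khare, Larsen and Ramakrishna \cite{KLR}.
\end{point}

\begin{point}{\bfseries Plan of the article.}
Section~\ref{SectPrelim} sets up the slope representation. Theorem~\ref{ThmParabolic} is proved in Section~\ref{SectParabolic}. Section~\ref{SectRam} bounds the ramification, and Section~\ref{SectTower} converts the bound into an effective equidistribution statement. In Section~\ref{SectMain} we deduce Theorems~\ref{ThmMain}, \ref{ThmOverconv} and \ref{ThmAffine} and Corollary~\ref{CorLT}. The examples for Theorem~\ref{ThmSharp} are constructed in Section~\ref{SectSharp}.
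\end{point}

\begin{notn}
We write $\BZ_q=W(\BF_q)$. For a closed point or an $\BF_{q^n}$-point $x$, the geometric Frobenius at $x$ is denoted by $F_x$. The degree on $\pi_1$ is normalized so that $F_x$ has degree $\deg x$, respectively $n$. In algebraic groups, closure and density refer to the Zariski-topology. The letter $c$ denotes a positive integer that may be enlarged from one formula to the next.
\end{notn}

\section{Preliminaries on $F$-Isocrystals and their Slopes}\label{SectPrelim}

\subsection{Basic Facts}

On a connected separated $\BF_q$-scheme of finite type, smooth or not, (over)convergent isocrystals form a Tannakian category, and passing to the fiber at a closed point is exact and faithful; see \cite[\S\,1]{LZ}. Therefore an inclusion between two subobjects of a given object can be tested at one point, and subobjects of trivial isocrystals are trivial. An $F$-isocrystal with coefficients in $\ol K$ comes from a $K$-linear one with an action of a finite extension $L$ of $K$. Forgetting this action does not change the set of slopes.

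\begin{lemma}\label{LemmaGrowth}
Every convergent $F$-isocrystal on a variety has growth $D$ for some $D$. If it has an overconvergent extension, one can take $D(m)=m$.
\end{lemma}

\begin{proof}
Some dense open $V_0$ admits a finite \'etale map $\psi$ to $\BA^d$ by \cite{Ke05}. The functor $\psi_*$ preserves convergence and overconvergence \cite[\S\,3.2]{HP}. Finite projective modules over $L\langle t\rangle$ and over its overconvergent subring are free \cite{Lu}, \cite[\S\,6]{Ke04}. Finally, finitely many elements of $L\langle t\rangle$ have a common growth function, and overconvergent series have growth $D(m)=m$.
\end{proof}

The series of growth $D$ form a subring of $L\langle t\rangle$ that is stable under $\sigma\colon t_i\mapsto t_i^q$. So having a Frobenius matrix of growth $D$ is preserved by direct sums, exterior powers, constant twists, iterating the Frobenius, and forgetting the action of $L$.

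\subsection{The Slope Representation}\label{SubSlope}

Let $V$ be a smooth variety and let $\CF$ be a convergent $F$-isocrystal on $V$ with constant slopes. Put $H=\Gr(\CF/V)$. Every $\CM\in\dal\CF\dar$ has an increasing slope filtration with isoclinic graded pieces $\gr_\lambda\CM$; see \cite{Ka79} and \cite[Corollary~4.2]{Ke22}. Fix a common denominator $e$ of the slopes and $\varpi\in\ol K$ with $\varpi^e=q$. The fiber of $\CM$ at a closed point is graded by the slopes of the Frobenius eigenvalues, and this grading splits the filtration. At the base point it defines a cocharacter $\nu\colon\BG_m\to H$ which has weight $e\lambda$ on the part of slope $\lambda$. Let $M\subset H$ be the centralizer of $\nu$.

Let $\Xi(\CM)$ be $\bigoplus_\lambda\gr_\lambda\CM$, with the Frobenius of $\gr_\lambda\CM$ divided by $\varpi^{e\lambda}$. This is a unit-root $F$-isocrystal. The slope representation $\rho$ is the representation of $\pi_1(V)$ attached to $\Xi(\CF)$ by Crew's equivalence \cite[Theorem~2.1]{Cr}. We choose $\tau\in\pi_1(V)$ of degree one and set
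\[
\BK:=\rho\bigl(\pi_1(V_{\ol\BF_q})\bigr),\qquad\gamma:=\rho(\tau)\,\nu(\varpi).
\]

\begin{prop}\label{PropSlope}
One can realize $\rho$ on the fiber of $\CF$, with values in $M$, so that
\begin{enumerate}
\item\label{SlopeA} $\rho(F_x)\,\nu(\varpi)^{\deg x}\in\Frob_x(\CF)$ for all $x\in|V|$, and
\item\label{SlopeB} the group $\BK\gamma^{\BZ}$ is dense in $M$.
\end{enumerate}
\end{prop}

\begin{proof}
The functor $\Xi$ is an exact tensor functor. At each closed point $x$ the grading identifies the fibers of $\CM$ and $\Xi(\CM)$, and the two Frobenius operators differ by the factor $\varpi^{e\lambda\deg x}$ in slope $\lambda$. Hence $\Xi$ embeds $M':=\Gr(\Xi(\CF)/V)$ into $M$. By \cite[Corollary~3.3]{HP} one can realize $\rho$ with dense image in $M'$ and with $\rho(F_x)\in\Frob_x(\Xi(\CF))$. This gives \ref{SlopeA}.

The image of $H$ acting on the associated graded of the fiber is the monodromy group of $\gr\CF$, and it contains $M$. Since $\gr\CF$ arises from the summands of $\Xi(\CF)$ by twisting with powers of one constant object of rank one, this monodromy group lies in $M'\nu(\BG_m)$. Thus $M=M'\nu(\BG_m)$. The eigenvalues of $\gamma$ in slope $\lambda$ have absolute value $|q|^\lambda$. So every multiplicative relation between them is also satisfied by $\nu$, and the closure of $\gamma^\BZ$ contains $\nu(\BG_m)$. The closure of $\BK\gamma^\BZ$ therefore contains $\rho(\tau)$, and hence $M'$. This proves \ref{SlopeB}.
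\end{proof}

\subsection{Valuations of Witt Vectors}

Let $\val$ be a real valuation on a domain of characteristic $p$. For a Witt vector $y=(y_0,y_1,\dots)$ put $w_j(y):=\min_{0\le i\le j}p^{-i}\val(y_i)$, so that $w_j=\infty$ for $j<0$. For vectors and matrices we take the minimum over the entries. Let $\sigma$ raise all Witt coordinates to the $q$-th power. The expansion $y=\sum p^i[y_i^{1/p^i}]$ and the homogeneity of the addition polynomials give
\begin{equation}\label{EqWitt}
\begin{aligned}
w_j(y+y')&\ge\min\{w_j(y),w_j(y')\},&\qquad w_j(py)&=w_{j-1}(y),\\
w_j(yy')&\ge\min_{0\le i\le j}\bigl(w_i(y)+w_{j-i}(y')\bigr),& w_j(\sigma y)&=q\,w_j(y).
\end{aligned}
\end{equation}

\section{Parabolicity on Admissible Varieties}\label{SectParabolic}

Theorem~\ref{ThmParabolic} will be a consequence of the following extension property.

\begin{prop}\label{PropExt}
Let $U$ be an admissible variety or a smooth connected separated $\BF_q$-scheme of finite type. Let $\CM$ be a $K$-linear convergent (respectively overconvergent) $F$-isocrystal on $U$ with generic slopes $\le0$. Let $V\subset U$ be dense open and let $\CN\subset\CM|_V$ be a convergent subobject that has $0$ among its generic slopes. Then $\CM$ has a convergent (respectively overconvergent) subobject $\CM'\ne0$ with $\CM'|_V\subset\CN$.
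\end{prop}

We may shrink $V$ at will, because the inclusion can be tested at one point.

\subsection{The Smooth Case}

\begin{lemma}\label{LemmaLocal}
Suppose that $U=\Spec R$ is connected and \'etale over $\BA^d$ and that $\CM$ is convergent. Then $\CM'$ exists and can be chosen with $0$ among its generic slopes.
\end{lemma}

\begin{proof}
We may assume that $V=\Spec R[\frac1f]$ and that $\CN$ has constant slopes. Let $k$ be the fraction field of $R$. Let $A\subset A_f$ be the $p$-adically complete lifts of $R\subset R[\frac1f]$ that are formally \'etale over $\BZ_q\langle t\rangle$. The rule $t_i\mapsto[t_i]$ embeds them $\sigma$-equivariantly in $W(R^\perf)\subset W(R[\frac1f]^\perf)\subset W(\ol k)$. Let $P$ and $Q$ be the finite projective modules over $A[\frac1p]$ and $A_f[\frac1p]$ given by $\CM$ and $\CM|_V/\CN$. We denote their Frobenius by $\phi$, and base change to $W(\ol k)[\frac1p]$ by a bar. Thus $\ol\CN=\ker(\ol P\to\ol Q)$. Choose finitely many $e_i\in P$ and $\ell_i\in P^\vee$ with $v=\sum_i\ell_i(v)e_i$ for all $v$.

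\step{1} \emph{If $v\in\ol P$ is fixed by $\phi$, the Teichm\"uller digits of $y_i:=\ell_i(v)$ are integral over $R$.}

We may assume that $y_i\in W(\ol k)$. For all $j\ge0$ we have
\[
\sigma^j(y_i)=(\phi^j\ell_i)(v)=\sum_{i'}(\phi^j\ell_i)(e_{i'})\cdot y_{i'}.
\]
As $\ol P{}^\vee$ has slopes $\ge0$, the elements $(\phi^j\ell_i)(e_{i'})\in A[\frac1p]$ are bounded in $W(\ol k)[\frac1p]$ by the Dieudonn\'e--Manin theorem. Since $A/p\to\ol k$ is injective, they lie in $p^{-c}A$ with $c$ independent of $j$. Let $\val$ be any extension to $\ol k$ of the valuation of a height one prime of $R$. Then \eqref{EqWitt} gives $q^jw_m(y)\ge w_{m+c}(y)$ for all $j$ and $m$, which forces $w_m(y)\ge0$. Because $R$ is normal, Step~1 follows.

\step{2} \emph{The slope zero part of $\ol\CN$ contains a non-zero element of $P\otimes_AW(R^\perf)$.}

The space $\ol\CN{}^{\phi=1}$ is non-zero. It is the representation of $\Pi:=\pi_1(V)$ attached to the unit-root quotient of $\CN$. Let $T$ be a stable $\BZ_q$-lattice in it. Let $S\subset\ol k$ be the perfection of the union of all finite \'etale $R[\frac1f]$-subalgebras, and let $S^+\subset S$ be the integral closure of $R$. Then $S=S^+[\frac1f]$. We construct compatible $\Pi$-invariant elements
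\[
\xi_m\in[f^{1/p^m}]\cdot T\otimes_{\BZ_q}W_m(S^+),\qquad \xi_1\ne0.
\]
By Galois descent $T\otimes S$ has a non-zero invariant element. Multiplying it by a power of $f$ gives $\xi_1$. Given $\xi_m$, lift it to some $\xi\in[f^{1/p^m}]\cdot T\otimes W_{m+1}(S^+)$. This element is fixed by an open normal subgroup $\Pi'$. The trace of a finite \'etale covering is surjective, so $S^{\Pi'}$ has an element of trace $1$. Dividing its Teichm\"uller lift by the trace of that lift, we get $a\in W_{m+1}(S^{\Pi'})$ with $\sum_{g\in\Pi/\Pi'}g(a)=1$. After replacing $a$ by $\sigma^{-j}(a)$ for large $j$, we also have $[f^{1/p^m-1/p^{m+1}}]\,a\in W_{m+1}(S^+)$. Then $\xi_{m+1}:=\sum_{g\in\Pi/\Pi'}g(a\xi)$ has the required properties.

Let $v$ be the image of $\lim\xi_m$ under the injection $T\otimes W(\ol k)\to\ol\CN$. It is non-zero, lies in the slope zero part, and is Galois invariant. The digits of the $\ell_i(v)$ are therefore in $k^\perf$, and they are integral over $R$ by Step~1. So they lie in $R^\perf$, as required.

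\step{3} The monomials $t^\alpha$ with $\alpha\in(\BZ[\frac1p]\cap[0,1))^d$ are a basis of $R^\perf$ over $R$. Hence each element of $W(R^\perf)$ is uniquely a $p$-adically convergent sum $\sum a_\alpha[t^\alpha]$ with $a_\alpha\in A$. The same holds for $W(R[\frac1f]^\perf)$ over $A_f$. Write $v=\sum v_\alpha[t^\alpha]$ with $v_\alpha\in P$. Since $v$ maps to zero in $\ol Q$ and $Q$ is projective, uniqueness shows that all $v_\alpha$ lie in $P':=\ker(P\to Q)$.

The module $P'$ is finitely generated and stable under $\phi$ and the connection. Finitely generated $A[\frac1p]$-modules with connection are projective. In particular, the injective horizontal map $\sigma^*P'\to P'$ between modules of equal rank is bijective. So $P'$ defines a subobject $\CM'\subset\CM$ with $\CM'|_V\subset\CN$. It has generic slope $0$ because $v\in\ol{P'}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropExt} for smooth $U$]
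Let $\CM$ be convergent. Cover $U$ by finitely many $U_i$ as in the lemma, and shrink $V$ into their intersection. Replace $\CN$ by a subobject of minimal rank that still has $0$ among its generic slopes. The lemma gives $\CM'_i\subset\CM|_{U_i}$, and $\CM'_i|_V=\CN$ by minimality. Hence the $\CM'_i$ agree on overlaps and glue.

Let $\CM$ be overconvergent, with constant slopes on $V$. We may assume that the annihilator $\CN^\perp\subset\CM^\vee|_V$ is non-zero. By \cite[Theorem~1.2.2]{DA}, the smallest overconvergent subobject of $\CM^\vee|_V$ containing $\CN^\perp$ has the same first step of the slope filtration as $\CN^\perp$. By hypothesis $\CN^\perp$ does not contain the unit-root part of $\CM^\vee|_V$, so this subobject is proper. Its annihilator is a non-zero overconvergent subobject of $\CM|_V$ inside $\CN$. It extends to $U$ by \cite[Proposition~5.3.1]{Ke07}.
\end{proof}

\subsection{Descent to Singular Varieties}

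\begin{lemma}\label{LemmaRelation}
Let $U$ be admissible. If a union $\CR$ of connected components of $\wt U\times_U\wt U$ is an equivalence relation on $\wt U(\ol\BF_q)$, then $\CR=\wt U\times_U\wt U$.
\end{lemma}

\begin{proof}
If $U$ is geometrically unibranch, then $\wt U\to U$ is bijective on geometric points and there is nothing to prove. So let $U=\Spec R$ and $\wt U=\Spec\wt R$, and assume that $\pi_1(\wt U)\to\pi_1(U)$ is surjective. Let $R'\subset\wt R$ be the finite $R$-algebra of functions whose two pullbacks to $\CR$ agree. Let $R_j\subset R'$ be the $R$-module generated by the $p^j$-th powers. These constructions commute with flat base change.

Let $\CO$ be the strict henselization of $R$ at some $x\in U(\ol\BF_q)$. Then $\wt R\otimes\CO$ is a product of local rings indexed by the points above $x$. Group the factors into rings $\wt\CO_I$ according to the equivalence classes $I$. Over $\CO$ the relation $\CR$ becomes $\coprod_I\Spec(\wt\CO_I\otimes_\CO\wt\CO_I)$. Thus $R'\otimes\CO=\prod_I\CO'_I$, where $\CO'_I$ is the equalizer of the two maps $\wt\CO_I\to\wt\CO_I\otimes_\CO\wt\CO_I$. The map $\Spec\wt\CO_I\to\Spec\CO'_I$ is surjective and constant on geometric fibers over $\CO$. Hence $\CO'_I$ is finite and radicial over $\CO$, so that a $p$-power of each of its elements comes from $\CO$. We conclude that
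\begin{equation}\label{EqRj}
R_j\otimes\CO=\prod_I\im(\CO\to\CO'_I)\qquad\text{for }j\gg0.
\end{equation}
The open sets on which $R_j=R_{j+1}$ increase with $j$, and they cover $U$ by \eqref{EqRj}. Fix $j$ with $R_j=R_{j+1}=\cdots$.

Let $b$ be a column vector of generators of $R_j$ and let $b^{(p)}$ consist of their $p$-th powers. There are square matrices $X,Y$ over $R$ with $b^{(p)}=Xb$ and $b=Yb^{(p)}$. So $v=\binom b0$ solves
\[
v^{(p)}=\begin{pmatrix}X&1\\1-YX&-Y\end{pmatrix}v.
\]
This matrix is invertible, as one sees by adding $Y$ times the first row to the second. The equation therefore defines a finite \'etale $U$-scheme. By the hypothesis on $\pi_1$, its section $v$ over $\wt U$ comes from a section over $U$. Thus $R_j=R$. Since $\CO$ is local, \eqref{EqRj} shows that there is only one class $I$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropExt} for admissible $U$]
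Proper surjections are morphisms of effective descent for convergent and for overconvergent isocrystals; see \cite[Theorem~4.6]{Og} and \cite[Theorem~5.1]{La}. So let $\pi\colon Y\to U$ be proper and surjective. A subobject $\wt\CM\subset\pi^*\CM$ descends to $U$ if for all $y\in Y(\ol\BF_q)$ the subspace $\wt\CM_y\subset\CM_{\pi(y)}$ depends only on $\pi(y)$, because then its two pullbacks to $Y\times_UY$ agree.

First let $U$ be normal. By \cite[Theorem~5.13 and Corollary~5.15]{dJ97} there is an alteration $\pi\colon Y\to U$ with $Y$ smooth and connected, and a finite group $\Delta$ acting on $Y$ over $U$, such that $\BF_q(Y)^\Delta$ is purely inseparable over $\BF_q(U)$. By Stein factorization and normality, $\Delta$ acts transitively on the connected components of each geometric fiber. The smooth case gives a non-zero subobject of $\pi^*\CM$ that lies in $\pi^*\CN$ over $V$. Let $\wt\CM$ be the sum of its $\Delta$-conjugates. The isocrystal $\pi^*\CM$ is trivial on each fiber of $\pi$, so $\wt\CM_y$ is constant on the connected components of each geometric fiber. By $\Delta$-invariance it is constant on the whole fiber. Thus $\wt\CM$ descends to the required $\CM'$.

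In general, take $Y=\wt U$ and let $\wt\CM$ be given by the normal case. On each connected component of $\wt U\times_U\wt U$ the two pullbacks of $\wt\CM$ agree either at all points or at none. The locus where they agree is an equivalence relation, and hence is everything by Lemma~\ref{LemmaRelation}. So $\wt\CM$ descends.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmParabolic}}

Take the base point in $V$, and let $H\subset G$ be the monodromy group of the convergent $F$-isocrystal $\CF|_V$. It stabilizes the slope filtration. By Chevalley's theorem, applied dually, $H$ is the stabilizer in $G$ of a hyperplane in the fiber of some $\CM\in\dal\CF\dar$. The hyperplane corresponds to a convergent subobject $\CN\subset\CM|_V$. After dividing by the largest subobject of $\CM$ whose restriction lies in $\CN$, we may assume that this subobject is zero.

Let $\lambda$ be the largest generic slope of $\CM$, and suppose that it is a slope of $\CN$. Twist so that $\lambda=0$, choose a finite field of coefficients $L/K$, and forget its action. Proposition~\ref{PropExt} gives $\CM'\ne0$, and $L\cdot\CM'$ contradicts our assumption. So all slopes of $\CN$ are smaller than $\lambda$. Having corank one, $\CN$ is a step of the slope filtration of $\CM|_V$. An element of $G$ that stabilizes the slope filtration of $\CF$ also stabilizes the induced one on $\CM$, and hence lies in $H$. \qed

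\begin{cor}\label{CorLevi}
In the notation of Subsection~\ref{SubSlope} for $\CF|_V$, the group $M$ is the centralizer of $\nu$ in $G$. The map $\pi_1(V)\to G/G^\circ$ induced by $\rho$ is surjective and sends the class of $F_x$ to the image of $\Frob_x(\CF)$.
\end{cor}

\begin{proof}
The centralizer of $\nu$ stabilizes the slope filtration, so it lies in $H$. Theorem~\ref{ThmParabolic}, applied to an object with monodromy group $G/G^\circ$, shows that $H\to G/G^\circ$ is surjective. Now $H$ is the product of $M$ with the connected unipotent group of elements acting trivially on $\gr\CF$. The remaining assertions follow from Proposition~\ref{PropSlope}.
\end{proof}

\section{Ramification of the Slope Representation}\label{SectRam}

By a \emph{line} we mean a map $\BA^1\to\BA^d$, $s\mapsto a+sa'$ over $\ol\BF_q$ with $a'\ne0$. The completion of its function field at a place, possibly the infinite one, is a field $F=\ol\BF_q(\!(u)\!)$. We normalize the valuation on $\ol F$ by $\val(u)=1$, and write $\mathfrak D_{E/F}$ for the different of a finite separable extension $E$.

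\begin{prop}\label{PropRam}
Let $\CE$ be a convergent $F$-isocrystal on $\BA^d$ with a Frobenius matrix of growth $D$, and define $\kappa$ and $B$ as in the introduction. There is a complement $\Omega\subset\BA^d$ of a hypersurface, on which $\CE$ has constant slopes, with the following property. For each stable lattice $T$ in the slope representation there is a constant $c$ such that, for all lines meeting $\Omega$, all their places, and all $m\ge1$, the extension $E/F$ cut out by $T/p^mT$ satisfies
\[
\val(\mathfrak D_{E/F})\le c\,B(m+c).
\]
\end{prop}

\begin{proof}
Changing the lattice only shifts $m$ by a bounded amount. No constant below depends on the line, the place, or $m$.

\step{1} \emph{Reduction to the smallest slope.}
Let $T_1,T_2,\dots$ be stable $\CO_L$-lattices of ranks $r_1,r_2,\dots$ in the summands of the slope representation, ordered by increasing slope. Put $j=r_1+\dots+r_{i-1}$. The parts of smallest slope of $\bigwedge^j\CE$ and $\bigwedge^{j+1}\CE$ give the representations $\bigotimes_{i'<i}\det T_{i'}$ and $T_i\otimes\bigotimes_{i'<i}\det T_{i'}$. An element acting trivially on both modulo $p^m$ acts trivially on $T_i/p^m$. Twist each exterior power so that its smallest slope is $0$, form their direct sum, and forget the action of $L$. In this way we may assume that $\CE$ is $K$-linear with generic slopes in $\{0\}\cup[\frac1\kappa,\infty)$, and we need only treat its unit-root part.

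Since $\kappa$ is rational, some power of $q$ equals $p^{\kappa s}$ with $s$ a positive integer. For the rest of the proof we replace $\phi$, $\sigma$ and $q$ by the corresponding powers, keeping the fields $\BF_q$ and $K$ and the ring $\BZ_q$ unchanged. This tensors the representation with a finite extension of $K$ on which the geometric fundamental group acts trivially.

\step{2} \emph{A normal form.}
Over the completion of $K(t)$ for the Gau{\ss} norm, $\phi$ preserves a lattice in the unit-root part and has an invertible matrix on it. On the quotient $p^{-s}\phi$ is power bounded, so it also preserves a lattice. After scaling the second lattice we obtain a basis in which the matrix $\Psi$ of $\phi$ is integral and
\[
\Psi\equiv\begin{pmatrix}\Psi_0&*\\0&0\end{pmatrix}\pmod{p^s}\qquad\text{with $\Psi_0$ invertible}.
\]
This is an open condition, so we can take the change of basis to be defined over $K(t)$. Choose an integral matrix $X$ over $K(t)$ that is congruent to $\operatorname{diag}(\Psi_0^{-1},0)$ modulo $p^s$. Then $Y:=p^{-s}\bigl(\sigma(\Psi)-X\Psi\sigma(\Psi)\bigr)$ is integral. Choose $h\in\BZ_q[t]$ with reduction $\bar h\neq0$ such that $\Theta:=h\Psi$, $hX$ and $hY$ have entries in $\BZ_q\langle t\rangle$ of growth $D$. We may assume that the original slopes are constant on $\Omega:=\{\bar h\ne0\}$.

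Through $t_i\mapsto[t_i]$ these matrices have entries in $W(\CO(\Omega))$. The equation
\begin{equation}\label{EqFixed}
v=\Psi\,\sigma(v)
\end{equation}
for vectors $v$ over $W_{m+1}$ defines an affine \'etale $\Omega$-scheme. As $\Psi_0$ is invertible on $\Omega$, Lang's theorem shows that all its geometric fibers have the same cardinality and that the transition maps in $m$ are surjective. So these schemes are finite \'etale. At the generic point one sees that they are the reductions of a lattice in the unit-root representation. It thus suffices to bound the different of the field $E$ generated over $F$ by the Witt coordinates of all solutions of \eqref{EqFixed} over $W_{m+1}(\ol F)$.

\step{3} \emph{The poles of a solution.}
In $F$ we have $\val(t_i)\ge-1$ and $\val(\bar h)\le\deg h$. So a polynomial $y$ over $\BZ_q$ satisfies $w_j(y)\ge-\deg y$ for all $j$. Write $h=[\bar h](1-py)$. Then $w_j(y)\ge-2\deg h$, and the geometric series gives $w_j(h^{-1})\ge-(2j+1)\deg h$. It follows from \eqref{EqWitt} and $D(j)\ge j$ that
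\begin{equation}\label{EqCoeff}
w_j(h^{-1}),\ w_j(\Psi),\ w_j(X),\ w_j(Y)\;\ge\;-c\,D(j+c).
\end{equation}
Equation \eqref{EqFixed} implies $\sigma(v)=Xv+p^sY\sigma^2(v)$. Put $a_j:=\max\{0,-w_j(v)\}$ for $j\le m$. Then
\[
q\,a_j\le c\,D(j+c)+\max\{a_j,\;q^2a_{j-s}\},\qquad\text{hence}\qquad a_j\le c\,D(j+c)+q\,a_{j-s}.
\]
Iterating, and using $q=p^{\kappa s}$ and $a_j=0$ for $j<0$, we find
\begin{equation}\label{EqPoles}
w_j(v)\ge-c\,B(j+c)\qquad(0\le j\le m).
\end{equation}

\step{4} \emph{Taylor expansion.}
Let $b\ge1$ be an integer, to be chosen below. Define $\theta\colon F\to F[\![z]\!]$ by the substitution $u\mapsto u(1+u^bz)$. For $y\in F^\times$ we have $\theta(y)/y\in1+u^bz\,\CO_F[\![z]\!]$. By Hensel's lemma $\theta$ extends uniquely to a homomorphism $E\to E[\![z]\!]$ that is the identity modulo $z$. Equip $\CB:=\CO_E[\![z]\!][\frac1u]$ with the Gau{\ss} valuation.

\medskip\noindent
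\emph{Claim.} We have $\theta(E)\subset\CB$ for some $b\le c\,B(m+c)$.

\medskip\noindent
For real $\beta,\beta'\ge0$ consider the subgroups of $W_{m+1}(\CB)$
\[
\CA(\beta):=\{y\colon w_j(y)\ge-\beta p^{j-m}\text{ for }j\le m\},\qquad
\CI(\beta'):=\{y\colon w_j(y)\ge\beta'p^{-j}\text{ for }j\le m\}.
\]
A product of such groups will mean the group generated by the products. By \eqref{EqWitt}, the map $\sigma$ multiplies both parameters by $q$, and
\begin{equation}\label{EqAI}
\CA(\beta)\CA(\beta')\subset\CA(\beta+\beta'),\qquad
\CA(\beta)\CI(\beta')\subset W_{m+1}(\CO_E[\![z]\!])\quad\text{if }\beta'\ge\beta.
\end{equation}
We have $B(j)\ge D(j)$ and $B(j+1)\ge pB(j)$ for $j\geq1$. By \eqref{EqCoeff} and \eqref{EqPoles} there is therefore a $\beta=c\,B(m+c)$ such that $\CA(\beta)$ contains $\theta(h)^{-1}$, the entries of $\Psi$, $\theta(\Psi)$ and $v$, and every term $a_\alpha[t^\alpha]$ of $h$ and of the entries of $\Theta$. The map $\theta$ multiplies such a term by an element of $1+\CI(b)$. Hence
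\[
\theta(\Psi)-\Psi=\theta(h)^{-1}\bigl((\theta(\Theta)-\Theta)-(\theta(h)-h)\Psi\bigr)
\]
has entries in $\CA(3\beta)\CI(b)$, and $\eta:=(\theta(\Psi)-\Psi)\sigma(v)$ has entries in $\CA((q+3)\beta)\CI(b)$.

The difference $v':=\theta(v)-v$ satisfies $v'=\eta+\theta(\Psi)\sigma(v')$, and its Witt coordinates are divisible by $z$. Consequently
\[
v'=\sum_{i\ge0}\theta(\Psi)\,\sigma\theta(\Psi)\cdots\sigma^{i-1}\theta(\Psi)\cdot\sigma^i(\eta),
\]
with $z$-adic convergence in each Witt coordinate. The $i$-th term has entries in $\CA(q^i(q+4)\beta)\,\CI(q^ib)$. Take $b=\lceil(q+4)\beta\rceil$. Then \eqref{EqAI} shows that all terms, and hence $v'$, have coordinates in $\CO_E[\![z]\!]$. So $\theta(v)$ has coordinates in $\CB$. The coordinates of the solutions $v$ generate the $F$-algebra $E$, and the claim follows.

Now $\val\circ\,\theta$ is a valuation on $E$ that extends the one on $F$, so it equals $\val$. For a uniformizer $\pi$ of $E$, the coefficient of $z$ in $\theta(\pi)$ is thus integral. This coefficient is $u^{b+1}\,d\pi/du$. Since $du/d\pi$ generates the different, we obtain $\val(\mathfrak D_{E/F})\le b+1$.
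\end{proof}

\section{Effective Chebotar\"ev for the Slope Representation}\label{SectTower}

Let $\CF$ be an $F$-isocrystal of growth $D$ on a variety $U$, with $\psi\colon V_0\to\BA^d$ as in Definition~\ref{DefGrowth}. The object $\CE=\psi_*(\CF|_{V_0})$ has the same set of generic slopes as $\CF$. Let $\Omega$ be given by Proposition~\ref{PropRam}, and shrink it so that $\CF$ has constant slopes on $V:=\psi^{-1}(\Omega)$. The slope representation of $\CE$ is induced from the slope representation $\rho$ of $\CF|_V$. Fix a $\rho$-stable lattice $T$. Let $\Pi_m\supset\BK_m$ be the images of $\pi_1(V)$ and of $\BK$ in $\GL(T/p^mT)$. The elements of degree $n$ map onto a coset $\Pi_{m,n}$ of $\BK_m$.

\begin{thm}\label{ThmTower}
There is a constant $c$ such that for all $m,n\ge1$ and all subsets $\Sigma\subset\Pi_{m,n}$ stable under conjugation by $\Pi_m$,
\[
\biggl|\frac{\#\{x\in V(\BF_{q^n})\colon\rho(F_x)\bmod p^m\in\Sigma\}}{q^{nd}}-\frac{\#\Sigma}{\#\BK_m}\biggr|
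\;\le\;c\,\sqrt{\#\Sigma}\;B(m+c)\;q^{-n/2}.
\]
\end{thm}

\begin{proof}
Put $Q=q^n$ and assume that $\Sigma\ne\emptyset$. For $(a,a')\in\BA^{2d}$ let $C_{a,a'}$ be the pullback of $V$ under $s\mapsto a+sa'$.

\step{1} Call $(a,a')$ \emph{good} if $a'\neq0$, the curve $C_{a,a'}$ is non-empty and geometrically connected, and its geometric fundamental group surjects onto $\BK$. The Frattini subgroup of the compact $p$-adic Lie group $\BK$ is open \cite[\S\,10.6]{Se89}. So it is enough that one fixed connected finite \'etale covering of $V_{\ol\BF_q}$ has irreducible pullback to the line. By Bertini's theorem \cite[Th\'eor\`eme~6.3 and Corollaire~6.7]{Jo}, this holds outside a proper closed subset of $\BA^{2d}$. Hence all but $O(Q^{2d-1})$ pairs over $\BF_Q$ are good.

\step{2} Let $C$ be the curve of a good pair over $\BF_Q$, and let $\Pi'\subset\Pi_m$ be the image of $\pi_1(C)$. An irreducible character $\chi$ of $\Pi'$ defines a lisse $\ol\BQ_\ell$-sheaf $\CL_\chi$ on $C$, where $\ell\ne p$. Its direct image to the line has rank $\chi(1)\deg\psi$ and a bounded number of singular points. It is trivialized by the covering attached to the induced lattice of $T$ modulo $p^m$.

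If $g_0\ge g_1\ge\cdots$ are the orders of the lower ramification groups of a Galois extension $E/F$, the Swan conductor of a representation of rank $r$ is at most
\[
r\sum_{i\colon g_i>1}\frac{g_i}{g_0}\;\le\;2r\sum_{i}\frac{g_i-1}{g_0}\;=\;2r\cdot\val(\mathfrak D_{E/F}).
\]
So Proposition~\ref{PropRam} and the Grothendieck--Ogg--Shafarevich formula give $\dim H^1_c(C_{\ol\BF_q},\CL_\chi)\le\chi(1)\beta$, where $\beta=c\,B(m+c)$. If $\chi$ does not factor through $\Pi'/\BK_m$, then $H^2_c$ vanishes. The trace formula and the Riemann hypothesis for curves give, for such $\chi$,
\[
\Bigl|\sum_{x\in C(\BF_Q)}\chi(F_x)\Bigr|\le\chi(1)\,\beta\sqrt Q,\qquad\text{and likewise}\qquad|\#C(\BF_Q)-Q|\le\beta\sqrt Q.
\]

\step{3} Write the indicator function of $\Sigma$ on $\Pi'$ as $\sum_\chi b_\chi\chi$. All $F_x$ lie in $\Pi_{m,n}$, and on this coset the characters of $\Pi'/\BK_m$ contribute the constant $\#\Sigma/\#\BK_m$. Moreover, $\sum|b_\chi|^2=\#\Sigma/\#\Pi'$ and $\sum\chi(1)^2=\#\Pi'$, so that $\sum|b_\chi|\chi(1)\le\sqrt{\#\Sigma}$. The number of $x\in C(\BF_Q)$ with $F_x\in\Sigma$ thus differs from $Q\cdot\#\Sigma/\#\BK_m$ by at most $2\beta\sqrt{\#\Sigma\cdot Q}$.

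Sum over all $(a,a')\in\BF_Q^{2d}$. The pairs that are not good contribute $O(Q^{2d})$ in total, and each point of $V(\BF_Q)$ is counted exactly $Q^{d+1}$ times. Dividing by $Q^{2d+1}$ proves the theorem.
\end{proof}

\section{Chebotar\"ev for Arbitrary $F$-Isocrystals}\label{SectMain}

We prove Theorem~\ref{ThmMain} for every admissible $U$. We keep $V$ and $T$ from Section~\ref{SectTower}, and $\nu$, $M$, $\BK$, $\tau$, $\gamma$ from Subsection~\ref{SubSlope}.

\subsection{From Subvarieties to $p$-Adic Hypersurfaces}

Let $Z\subset G$ be closed, stable under conjugation and nowhere dense.

\begin{lemma}\label{LemmaComponent}
The set $Z$ contains no connected component of $M$.
\end{lemma}

\begin{proof}
Let $gM^\circ$ be a component of $M$. By Corollary~\ref{CorLevi} all weights of $\nu$ on $\Lie G/\Lie M$ are non-zero. After multiplying $g$ by a general element of $\nu(\BG_m)$, we may assume that $\Ad(g^{-1})-1$ is invertible on this quotient. The conjugation map $G^\circ\times gM^\circ\to gG^\circ$ then has surjective differential at $(1,g)$, so it is dominant. If $Z$ contained $gM^\circ$, it would contain $gG^\circ$.
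\end{proof}

\begin{prop}\label{PropCount}
For all large $n$ and all $m\ge1$, the image of $\{k\in\BK\colon k\gamma^n\in Z\}$ in $\BK_m$ has $O(p^{m(N-1)})$ elements, uniformly in $m$ and $n$.
\end{prop}

\begin{proof}
By Lemma~\ref{LemmaComponent} there is a regular function $f$ on $M$ that vanishes on $Z\cap M$ but on no component of $M$. Its translates span a finite dimensional space. Let $M^\geo$ be the closure of $\BK$; it is normal in $M$.

\medskip\noindent
\emph{Claim.} For large $n$, the function $y\mapsto f(y\gamma^n)$ vanishes on no component of $M^\geo$.

\medskip\noindent
Fix a component $k(M^\geo)^\circ$. The $n\ge0$ for which the function vanishes on it are the common zeros of finitely many linear recurrence sequences. If there are infinitely many, then by the Skolem--Mahler--Lech theorem they include a progression $a+b\BZ_{\ge0}$ with $b\ge1$. So $f$ vanishes on $k\gamma^aM_1$, where $M_1$ is the product of $(M^\geo)^\circ$ and the closure of $\gamma^{b\BZ}$. The group $M_1$ has finite index in $M$ by Proposition~\ref{PropSlope}\ref{SlopeB}. This contradicts the choice of $f$ and proves the claim.

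If $N=0$, the set in question is therefore empty. Let $N\ge1$ and put $\Lambda=\Lie\BK\cap\End_{\BZ_p}(T)\cong\BZ_p^N$. There is an $m_0\ge2$ such that the kernel of $\BK\to\BK_m$ is $\exp(p^m\Lambda)$ for all $m\ge m_0$. Thus $\BK$ is covered by finitely many charts $\Lambda\to\BK$, $y\mapsto k_i\exp(p^{m_0}y)$, and points of $\Lambda$ that are congruent modulo $p^m$ have the same image in $\BK_m$. The functions $f(k_i\exp(p^{m_0}y)\gamma^n)$ are restricted power series over a fixed finite extension of $\BQ_p$. They lie in a finite dimensional space independent of $n$. They are non-zero for large $n$ by the claim, because the closure of an open subgroup of $\BK$ contains $(M^\geo)^\circ$. Taking a non-zero coordinate with respect to a basis over $\BQ_p$, we reduce to non-zero series in a fixed finite dimensional subspace of $\BQ_p\langle y_1,\dots,y_N\rangle$.

Scale such a series to have Gau{\ss} norm one. The degree $e_0$ of its reduction modulo $p$ is bounded, since the unit ball of the subspace is a finitely generated $\BZ_p$-module; compare \cite[Proposition~6.3]{HP}. By \cite[Th\'eor\`eme~4]{Oe}, its zeros in $\BZ_p^N$ occupy at most $e_0\,p^{m(N-1)}$ classes modulo $p^m$.
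\end{proof}

\subsection{Proofs of the Density Theorems}

\begin{proof}[Proof of Theorem~\ref{ThmMain} for admissible $U$]
By the Lang--Weil estimate $\#U(n)\sim q^{nd}/n$, and the proportion of $U(n)$ outside $V$ is $O(q^{-n})$. Also $q^{-n/2}=O(\epsilon(n))$, because $B(m)\ge p^{m-1}$. So we may count in $V$ and take $n$ large.

\medskip\noindent
\ref{MainA} Let $\Sigma\subset\Pi_{m,n}$ be the image of $\{k\rho(\tau)^n\colon k\in\BK,\ k\gamma^n\in Z\}$. It is stable under conjugation, since $\nu$ commutes with $\rho$. If $x\in V(n)$ and $\Frob_x(\CF)\subset Z$, then $\rho(F_x)$ maps into $\Sigma$ by Proposition~\ref{PropSlope}\ref{SlopeA}. We have $\#\Sigma=O(p^{m(N-1)})$ by Proposition~\ref{PropCount}, while $\#\BK_m$ is a constant multiple of $p^{mN}$ for large $m$. By Theorem~\ref{ThmTower} the proportion of these $x$ is
\[
O\bigl(p^{-m}+p^{m(N-1)/2}B(m+c)\,q^{-n/2}\bigr)\qquad\text{for every }m\ge1.
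\]
For $m>c$ we use this with $m-c$ in place of $m$, and for $m\le c$ we use the trivial bound $1\le p^cp^{-m}$. Taking the infimum over $m$ gives $O(\epsilon(n))$.

\medskip\noindent
\ref{MainB} Let $C'$ be the union of the components of $G$ in which $C$ is dense. The closure of the symmetric difference of $C$ and $C'$ is nowhere dense and stable under conjugation. By \ref{MainA} we may thus replace $C$ by $C'$. By Corollary~\ref{CorLevi} the assertion is now the classical theorem for the finite quotient $G/G^\circ$ of $\pi_1(V)$, which holds with relative error $O(q^{-n/2})$; see \cite[Proposition~5.9]{HP}.

\medskip\noindent
\ref{MainC} If $Z_S$ contains no component of $G$, then $\#(S\cap U(n))=O(\epsilon(n)\#U(n))$ by \ref{MainA}. In particular, $S$ has Dirichlet density zero. If merely $Z_S\ne G$, apply \ref{MainB} to $C=G\smallsetminus Z_S$. The periodic sequence $\mu_n(C)$ is not identically zero. So the complement of $S$ has positive lower Dirichlet density, and $S$ cannot have upper density one.
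\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmOverconv}]
By Lemma~\ref{LemmaGrowth} we can take $D(m)=m$, and then $B(m)=O(p^{\kappa m})$. Choosing $p^m$ within a factor $p$ of $q^{\delta n}$ in \eqref{EqEps} gives $\epsilon(n)=O(q^{-\delta n})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorLT}]
Shrink $U$ so that it is smooth and $X$ is ordinary and polarized. The first crystalline cohomology $\CF$ of $X/U$ is overconvergent \cite[Th\'eor\`eme~7]{Et} and has slopes $0$ and $1$, so $\kappa=1$. By means of the polarization, its slope representation is the sum of a representation in $\GL_g(\BZ_p)$ and its dual. Hence $N\le g^2$.

By Weil, all eigenvalues of a Frobenius element have the same complex absolute value, which exceeds $1$. So every multiplicative relation between them has total degree zero, and $G$ contains the scalars. The trace is therefore not a non-zero constant on any component of $G$. Apply Theorem~\ref{ThmOverconv} to $Z=\{\Tr=a\}$.
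\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmAffine}]
We have just proved $\ref{AffA}\Rightarrow\ref{AffD}$, and $\ref{AffD}\Rightarrow\ref{AffC}$ is clear. Let $\Delta$ be a finite quotient of $\pi_1(U)$. By \'etale descent, the convergent $F$-isocrystals trivialized by the corresponding covering form a Tannakian subcategory with group $\Delta$, and their Frobenius classes are the usual ones. This gives $\ref{AffC}\Rightarrow\ref{AffB}$. Finally, apply \ref{AffB} to the set of normal points. It shows that the conjugates of the image of $\pi_1(\wt U)$ cover $\Delta$. A finite group is not covered by the conjugates of a proper subgroup, and \ref{AffA} follows.
\end{proof}

\section{Sharpness of the Error Term}\label{SectSharp}

Let $q=p$ and $U=\BA^1_{\BF_p}$. For $f\in\BZ_p\langle t\rangle$ with $f\equiv t\bmod p$, let $\CF_f$ be the unit-root $F$-isocrystal with basis $e_1,e_2$ and
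\[
\phi(e_1)=e_1,\quad\phi(e_2)=fe_1+e_2,\qquad\nabla e_1=0,\quad\nabla e_2=-e_1\otimes\sum_{i\ge0}\sigma^i(df).
\]
Its Frobenius at $x\in|U|$ is unipotent with upper right entry $s_x(f):=\Tr_{W(\BF_x)/\BZ_p}f([x])$, where $\BF_x$ is the residue field. The representation $\rho$ takes values in the upper unipotent group $\BZ_p$. Modulo $p$ it defines the geometrically connected covering $y^p-y=t$. Hence $\BK=\BZ_p$, $G=\BG_a$ and $N=\kappa=1$. We take $Z=\{1\}$.

\begin{prop}\label{PropExample}
Let $D$ be a growth function and let $I$ be an infinite set of positive integers $m$ with $D(m)\ge p^{4m}$. Put $n(m):=\lfloor m+\log_pD(m)\rfloor$. There is an $f$ of growth $D$ such that, for infinitely many $m\in I$,
\[
\#\{x\in U(n(m))\colon s_x(f)=0\}\;\ge\;\tfrac12\,p^{-m}\cdot\#U(n(m)).
\]
\end{prop}

\begin{proof}
We construct polynomials $f_i\equiv t\bmod p$ and increasing finite sets $S_i\subset|U|$ with $s_x(f_i)=0$ for $x\in S_i$. Start with $f_0=t$ and $S_0=\emptyset$.

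Suppose that $f_{i-1}$ and $S_{i-1}$ are given. Let $m\in I$ be large and $n=n(m)\ge5m$. A polynomial has linear growth. So by Theorem~\ref{ThmTower} for $\CF_{f_{i-1}}$, the set $S'$ of $x\in U(n)$ with $s_x(f_{i-1})\equiv0\bmod p^m$ satisfies
\[
n\cdot\#S'=p^{n-m}+O(p^{m+n/2})=(1+o(1))\,p^{n-m}.
\]
Put $S_i=S_{i-1}\cup S'$. Choose $m=m_i$ larger than all previous choices, and so large that this union is disjoint, $n\cdot\#S'\ge\frac12p^{n-m}$, and $\sum_{x\in S_i}\deg x\le2p^{n-m}\le2D(m)$.

By the Chinese remainder theorem, the polynomials over $\BZ_p$ of degree less than $\sum_{x\in S_i}\deg x$ map onto $\prod_{x\in S_i}W(\BF_x)$ under evaluation at the Teichm\"uller points. The traces $W(\BF_x)\to\BZ_p$ are surjective. So there is a polynomial $g_i$ of degree at most $2D(m_i)$ with
\[
s_x(g_i)=-p^{-m_i}s_x(f_{i-1})\qquad\text{for all }x\in S_i.
\]
Set $f_i=f_{i-1}+p^{m_i}g_i$. The limit $f=t+\sum p^{m_i}g_i$ has growth $D$, and $s_x(f)=0$ on every $S_i$. Since $n\cdot\#U(n)\le p^n$, the inequality holds for all $m=m_i$.
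\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmSharp}]
\ref{SharpA} For large $m$ we have $D(m)\ge p^{4m}$ and $p^mB(m)\le mp^{2m}D(m)\le D(m)^2$. Choose $c$ with $(1+\eta)^c\ge4$. Then $p^{m-c}B(m-c)\le D(m)^{1/2}\le p^{n(m)/2}$, so that $\epsilon(n(m))\le2p^{c-m}$. By Proposition~\ref{PropExample} the proportion of $x\in U(n)$ with $\Frob_x(\CF_f)=\{1\}$ is at least $\frac14p^{-c}\epsilon(n)$ for infinitely many $n$.

\medskip\noindent
\ref{SharpB} If $\log D(m)=O(m)$, then $\log B(m)=O(m)$, and taking $m$ to be a small multiple of $n$ in \eqref{EqEps} gives a power saving. Otherwise, apply Proposition~\ref{PropExample} to a set $I$ along which $\log D(m)/m\to\infty$. Then $m=o(n(m))$, so there is no power saving. For $D(m)=p^{\lambda m}$ with $\lambda\ge4$ and $N=\kappa=1$ we have $B(m)=O(p^{\lambda m})$, whence $\epsilon(n)=O(p^{-n/(2+2\lambda)})$. The example has $n=\lfloor(1+\lambda)m\rfloor$, so its proportion is at least a constant times $p^{-n/(1+\lambda)}$ infinitely often.

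\medskip\noindent
\ref{SharpC} Given a sequence $\epsilon'(n)\to0$, choose a growth function $D(m)\ge p^{4m}$ so large that $\epsilon'(n)\le p^{-2m}$ for all $n\ge\log_pD(m)$. The proportion in Proposition~\ref{PropExample} is then not $O(\epsilon'(n))$.
\end{proof}

\begin{thebibliography}{KLR05}

\bibitem[AS02]{AS} A.~Abbes, T.~Saito, \emph{Ramification of local fields with imperfect residue fields}, Amer. J. Math. \textbf{124} (2002).

\bibitem[CT]{CT} A.~Cadoret, A.~Tamagawa, preprint on the Tannakian \v Cebotarev density theorem; results quoted from \cite[1.13]{HP}.

\bibitem[CW22]{CW} A.~C.~Cojocaru, T.~Wang, \emph{Bounds for the distribution of the Frobenius traces associated to a generic abelian variety}, arXiv:2207.02913.

\bibitem[Cre87]{Cr} R.~Crew, \emph{$F$-isocrystals and $p$-adic representations}, in: Algebraic Geometry, Bowdoin 1985, Proc. Sympos. Pure Math. \textbf{46}, Part 2 (1987), 111--138.

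\bibitem[D'A23]{DA} M.~D'Addezio, \emph{Parabolicity conjecture of $F$-isocrystals}, Ann. of Math. \textbf{198} (2023); arXiv:2012.12879.

\bibitem[dJ97]{dJ97} A.~J.~de Jong, \emph{Families of curves and alterations}, Ann. Inst. Fourier \textbf{47} (1997).

\bibitem[dJ98]{dJ98} A.~J.~de Jong, \emph{Homomorphisms of Barsotti--Tate groups and crystals in positive characteristic}, Invent. Math. \textbf{134} (1998), 301--333.

\bibitem[DS91]{DS} B.~Dwork, S.~Sperber, \emph{Logarithmic decay and overconvergence of the unit root and associated zeta functions}, Ann. Sci. \'Ecole Norm. Sup. \textbf{24} (1991).

\bibitem[\'Ete02]{Et} J.-Y.~\'Etesse, \emph{Descente \'etale des $F$-isocristaux surconvergents et rationalit\'e des fonctions $L$ de sch\'emas ab\'eliens}, Ann. Sci. \'Ecole Norm. Sup. \textbf{35} (2002).

\bibitem[HP]{HP} U.~Hartl, A.~P\'al, \emph{Crystalline Chebotar\"ev density theorems}, arXiv:1811.07084, revised version containing the comparison with \cite{CT}.

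\bibitem[Jou83]{Jo} J.-P.~Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progr. Math. \textbf{42}, Birkh\"auser, 1983.

\bibitem[Kat79]{Ka79} N.~Katz, \emph{Slope filtration of $F$-crystals}, Ast\'erisque \textbf{63} (1979).

\bibitem[Kat09]{Ka09} N.~Katz, \emph{Lang--Trotter revisited}, Bull. Amer. Math. Soc. \textbf{46} (2009).

\bibitem[Ked04]{Ke04} K.~Kedlaya, \emph{Full faithfulness for overconvergent $F$-isocrystals}, in: Geometric Aspects of Dwork Theory, de Gruyter, 2004; arXiv:math/0110125.

\bibitem[Ked05]{Ke05} K.~Kedlaya, \emph{More \'etale covers of affine spaces in positive characteristic}, J. Algebraic Geom. \textbf{14} (2005).

\bibitem[Ked07]{Ke07} K.~Kedlaya, \emph{Semistable reduction for overconvergent $F$-isocrystals I}, Compos. Math. \textbf{143} (2007), 1164--1212.

\bibitem[Ked22]{Ke22} K.~Kedlaya, \emph{Notes on isocrystals}, J. Number Theory \textbf{237} (2022), 353--394.

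\bibitem[KLR05]{KLR} C.~Khare, M.~Larsen, R.~Ramakrishna, \emph{Constructing semisimple $p$-adic Galois representations with prescribed properties}, Amer. J. Math. \textbf{127} (2005).

\bibitem[KM]{KM} J.~Kramer-Miller, \emph{The monodromy of $F$-isocrystals with log-decay}, arXiv:1612.01164; \emph{The monodromy of unit-root $F$-isocrystals with geometric origin}, arXiv:1812.02803.

\bibitem[LZ26]{LZ} A.~Langer, L.~Zhang, \emph{Isocrystals on unibranch varieties and open immersions}, arXiv:2608.26393.

\bibitem[Laz22]{La} C.~Lazda, \emph{A note on effective descent for overconvergent isocrystals}, J. Number Theory \textbf{237} (2022), 395--410.

\bibitem[L\"ut77]{Lu} W.~L\"utkebohmert, \emph{Vektorraumb\"undel \"uber nichtarchimedischen holomorphen R\"aumen}, Math. Z. \textbf{152} (1977).

\bibitem[MS94]{MS} V.~K.~Murty, J.~Scherk, \emph{Effective versions of the Chebotarev density theorem for function fields}, C. R. Acad. Sci. Paris S\'er. I \textbf{319} (1994).

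\bibitem[Oes82]{Oe} J.~Oesterl\'e, \emph{R\'eduction modulo $p^n$ des sous-ensembles analytiques ferm\'es de $\BZ_p^N$}, Invent. Math. \textbf{66} (1982).

\bibitem[Ogu84]{Og} A.~Ogus, \emph{$F$-isocrystals and de Rham cohomology II: Convergent isocrystals}, Duke Math. J. \textbf{51} (1984), 765--850.

\bibitem[Ser81]{Se81} J.-P.~Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES \textbf{54} (1981).

\bibitem[Ser89]{Se89} J.-P.~Serre, \emph{Lectures on the Mordell--Weil Theorem}, Vieweg, 1989.

\bibitem[Tat67]{Ta} J.~Tate, \emph{$p$-divisible groups}, in: Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967.

\bibitem[Tsu23]{Ts} N.~Tsuzuki, \emph{Minimal slope conjecture of $F$-isocrystals}, Invent. Math. \textbf{231} (2023).

\end{thebibliography}

\end{document}
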